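\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{SL_2(\mathbb{R})}
\newcommand{\GL}{GL_2(\mathbb{R})}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Horocycle orbits in almost every direction]{A short proof that horocycle orbits are dense in almost every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika and Lindsey proved that almost every rotation of a translation surface has a horocycle orbit that is dense in its $\SL$ orbit closure. We deduce this in half a page from the equidistribution theorem they start from, using one matrix identity and the Lebesgue density theorem. We also shorten the proof of their characterizations of lattice surfaces.
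\end{abstract}
\maketitle

\section{Introduction}

A translation surface is a closed surface obtained by gluing the sides of finitely many Euclidean polygons in pairs by translations. Linear maps of the plane induce an action of $\SL$ on each stratum of such surfaces. The upper triangular unipotent subgroup $H$ gives the horocycle flow, and $r_\theta$ denotes rotation by $\theta$. A surface is a lattice surface if its stabilizer has finite covolume in $\SL$. All closures are taken in the stratum. This paper gives new proofs of the following two theorems of Chaika and Lindsey.

\begin{theorem}[\cite{CL}]\label{t:dense}
Let $M$ be any translation surface. Then Lebesgue almost every $\theta\in S^1$ satisfies
$$\overline{Hr_\theta\cdot M}=\overline{\SL\cdot M}.$$
\end{theorem}

\begin{theorem}[\cite{CL}]\label{t:lattice}
For a translation surface $M$, these four conditions are equivalent.
\begin{enumerate}[(i)]
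\item $M$ is a lattice surface.
\item For all $\theta\in S^1$, the $H$-minimal subsets of $\overline{Hr_\theta\cdot M}$ are periodic $H$-orbits.
\item The same holds for all $\theta$ in some set of positive Lebesgue measure.
\item The $H$-minimal subsets of $\overline{\SL\cdot M}$ (equivalently, of $\overline{\GL\cdot M}$) are periodic $H$-orbits.
\end{enumerate}
\end{theorem}

Some angles must be excluded in Theorem \ref{t:dense}, because a horizontal saddle connection keeps its length along an $H$-orbit. Horocycle orbit closures can even have fractional Hausdorff dimension, as Chaika, Smillie and Weiss showed \cite{CSW}; see \cite{CW} for a survey.

The only earlier proof of Theorem \ref{t:dense} that we know is the original one. It starts from the theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM} that circles pushed by the geodesic flow equidistribute on average (Theorem \ref{t:EMM}(a) below). It then constructs metrics on the thick parts of the stratum, applies the Mautner phenomenon and the ergodic theorem, approximates arcs of large circles by horocycle segments, and finds times at which a circle is well distributed in several open sets at once. Finally it passes from the geodesic flow to the horocycle flow by the Cartan decomposition.

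We keep two ideas from \cite{CL}: the use of Theorem \ref{t:EMM}(a), and the comparison of a circle pushed by the horocycle flow with a circle pushed by the geodesic flow. The simplification is that the bounded factors in this comparison \emph{converge} (Lemma \ref{l:matrix}). Equidistribution then shows at once that the directions whose horocycle orbit meets a given open set occupy a definite proportion of every arc, so they have full measure. None of the intermediate steps listed above is needed. Nor do we need stronger equidistribution results for geodesic translates, such as those proved by Forni \cite{Forni} or announced by Solan \cite{Solan}. The same proof gives density when the flow is sampled only at the integers, the squares or the primes (Remark \ref{r:sparse}).

For Theorem \ref{t:lattice}, the main implication is from (iv) to (i). As in \cite{CL}, we prove that the orbit closure has the least possible dimension by deforming the moduli of cylinders; Lanneau, Nguyen and Wright use a similar deformation in rank one \cite[\S3]{LNW}. We work at a single surface with as many horizontal cylinders as possible. This device and the use of real deformations are due to Wright \cite[\S\S4, 8]{Wright}. We do not need his cylinder deformation theorem or equivalence classes of cylinders.

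\section{Background}

The proof of Theorem \ref{t:dense} uses only Lemma \ref{l:matrix} and Theorem \ref{t:EMM}(a). The remaining results in this section are for Theorem \ref{t:lattice}.

\subsection{Strata, period coordinates, cylinders}\label{ss:cyl}

A translation surface $N$ comes with a finite nonempty set $\Sigma$ of cone points, which may include marked points, as in \cite{CL,LNW}. We write $\cH$ for its stratum and $\cH_1$ for the surfaces of area one in $\cH$. These spaces are locally compact and second countable, and $\SL$ acts on them continuously. Integration of $dx+i\,dy$ defines the \emph{period class} $\omega\in H^1(N,\Sigma;\C)$, which is a local (orbifold) coordinate on $\cH$. Rescaling commutes with $\SL$, so we assume throughout that $M\in\cH_1$, and we put
$$\cM_1=\overline{\SL\cdot M},\qquad \cM=\R_{>0}\cdot\cM_1 .$$

Cylinders are always maximal. The \emph{modulus} of a cylinder is its height divided by its circumference. A surface is \emph{horizontally periodic} if its horizontal cylinders fill it, that is, if their closures cover it. We use three elementary facts; compare \cite[\S\S2, 4, 5]{Wright}.

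\begin{itemize}
\item[(C1)] A cylinder of $N$ persists on all nearby surfaces, with the same core curve up to homotopy in $N\setminus\Sigma$. It is horizontal exactly when the period of this curve is real.

\item[(C2)] If $N'\in\overline{H\cdot N}$, then the horizontal cylinders of $N$ give rise to distinct horizontal cylinders of $N'$ with the same heights and circumferences. Indeed, $H$ changes neither quantity, so along a sequence in $H\cdot N$ tending to $N'$ the embeddings of these cylinders converge after passing to a subsequence. The limits have disjoint interiors and have cone points on both boundaries.

\item[(C3)] Suppose $N$ is filled by horizontal cylinders with heights $y_1,\dots,y_n$ and core curves $\gamma_1,\dots,\gamma_n$, oriented to the right. Let $\gamma_j^*\in H^1(N,\Sigma;\mathbb{Z})$ count upward crossings of $\gamma_j$ minus downward crossings. Then
$$\Im\omega=y_1\gamma_1^*+\dots+y_n\gamma_n^*,$$
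since both sides measure the vertical displacement of a path with ends in $\Sigma$.
\end{itemize}

\subsection{A decomposition in $\SL$}

We use the matrices
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.$$

\begin{lemma}\label{l:matrix}
For $t\ge0$ there are $s_t,\psi_t\in\R$ and $A_t\in\SL$ such that
$$h_{s_t}r_{\psi_t}=A_tg_t,$$
and such that $\psi_t\to\pi/2$ and $A_t\to\mathrm{Id}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi=\psi_t=\arccos(e^{-t})$ and $s_t=\tan\psi$. Then
\[h_{\tan\psi}\,r_\psi=\begin{pmatrix}1/\cos\psi&0\\ \sin\psi&\cos\psi\end{pmatrix}
=\begin{pmatrix}1&0\\ e^{-t}\sin\psi&1\end{pmatrix}g_t.\qedhere\]
\end{proof}

\subsection{Quoted results}

Let $\lambda$ denote arc length on $S^1=\R/2\pi\mathbb{Z}$.

\begin{theorem}[Eskin--Mirzakhani--Mohammadi {\cite[Theorems 2.1 and 2.6]{EMM}}]\label{t:EMM}
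The set $\cM_1$ is the support of an ergodic $\SL$-invariant probability measure $\mu$, and the following hold.
\begin{enumerate}[(a)]
\item For every $\phi\in C_c(\cH_1)$ and every arc $I\subset S^1$,
$$\lim_{T\to\infty}\frac1T\int_0^T\int_I\phi(g_tr_\theta\cdot M)\,d\theta\,dt=\lambda(I)\int\phi\,d\mu .$$
\item In period coordinates near any $N\in\cM$, the set $\cM$ is a finite union of subspaces $V\otimes\C$ containing the period class of $N$, where each $V$ is a linear subspace of $H^1(N,\Sigma;\R)$.
\end{enumerate}
\end{theorem}

An \emph{$H$-minimal set} is a nonempty closed $H$-invariant set in which every $H$-orbit is dense.

\begin{theorem}[Smillie--Weiss \cite{SWmin}]\label{t:SW}
Every $H$-orbit closure contains a horizontally periodic surface. The $H$-minimal sets are exactly the sets $\overline{H\cdot N}$ with $N$ horizontally periodic. Such a set is a periodic orbit if and only if the moduli of the horizontal cylinders of $N$ have rational ratios.
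\end{theorem}

\begin{theorem}[Veech \cite{Veech}; see also \cite{SWchar}]\label{t:Veech}
The $\SL$-orbit of a lattice surface is closed, and the moduli of parallel cylinders on a lattice surface have rational ratios.
\end{theorem}

\section{Dense horocycle orbits}

In this section we prove Theorem \ref{t:dense}. For an open set $U\subset\cH_1$, consider the open set of directions
$$G(U)=\{\theta\in S^1: Hr_\theta\cdot M\text{ meets }U\}.$$
There are two steps.
\begin{itemize}
\item[Step 1] Show that $G(U)$ occupies a proportion at least $\mu(U)$ of every arc.
\item[Step 2] Apply the Lebesgue density theorem.
\end{itemize}

\subsection{Step 1}

\begin{proposition}\label{p:arc}
For every open set $U\subset\cH_1$ and every arc $J\subset S^1$,
$$\lambda(G(U)\cap J)\ge\mu(U)\,\lambda(J).$$
\end{proposition}

\begin{proof}
Let $\phi\in C_c(\cH_1)$ satisfy $0\le\phi\le\mathbf 1_U$, and take $s_t,\psi_t,A_t$ from Lemma \ref{l:matrix}. Since $\phi$ is continuous with compact support and $A_t\to\mathrm{Id}$,
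$$\epsilon_t:=\sup_{N\in\cH_1}|\phi(A_t\cdot N)-\phi(N)|\longrightarrow0\qquad\text{as }t\to\infty.$$
For every $\theta$ we have $A_tg_tr_\theta=h_{s_t}r_{\theta+\psi_t}$, and therefore
$$\phi(g_tr_\theta\cdot M)\le\phi(h_{s_t}r_{\theta+\psi_t}\cdot M)+\epsilon_t\le\mathbf 1_{G(U)}(\theta+\psi_t)+\epsilon_t .$$
Integrating over the arc $I=J-\pi/2$ gives
$$\int_I\phi(g_tr_\theta\cdot M)\,d\theta\le\lambda\bigl(G(U)\cap(I+\psi_t)\bigr)+2\pi\epsilon_t .$$
Because $\psi_t\to\pi/2$, the right side tends to $\lambda(G(U)\cap J)$. By Theorem \ref{t:EMM}(a), the average of the left side over $t\in[0,T]$ tends to $\lambda(J)\int\phi\,d\mu$. Hence $\lambda(J)\int\phi\,d\mu\le\lambda(G(U)\cap J)$. The supremum of $\int\phi\,d\mu$ over all such $\phi$ is $\mu(U)$.
\end{proof}

\subsection{Step 2}

\begin{proof}[Proof of Theorem \ref{t:dense}]
Fix a countable base of open sets of $\cH_1$, and let $U_1,U_2,\dots$ be those members that meet $\cM_1$. Since $\cM_1$ is the support of $\mu$, each $\mu(U_k)$ is positive. By Proposition \ref{p:arc}, the complement of $G(U_k)$ has no Lebesgue density point, so it has measure zero. Thus almost every $\theta$ lies in $\bigcap_kG(U_k)$. For such $\theta$ the orbit $Hr_\theta\cdot M\subset\cM_1$ meets every $U_k$, so it is dense in $\cM_1$.
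\end{proof}

The following remarks are not used elsewhere.

\begin{remark}
The set $\bigcap_kG(U_k)$ is a dense $G_\delta$. So the good directions also form a residual set, which is proved separately in \cite{CL}.
\end{remark}

\begin{remark}
Theorem \ref{t:EMM}(a) is quoted in \cite{CL} for all arcs, but is applied there only to $I=S^1$. That case suffices here too if one uses, as \cite{CL} does, that $\mu$ is $H$-ergodic by the Mautner phenomenon. Indeed, the open set $H\cdot U_k$ then has $\mu$-measure one, and $G(U_k)=G(H\cdot U_k)$ has full measure by Proposition \ref{p:arc} with $J=S^1$.
\end{remark}

\begin{remark}\label{r:sparse}
Let $0<a_1<a_2<\cdots$ tend to infinity with $a_{n+1}/a_n\to1$. Then $\{h_{a_n}r_\theta\cdot M:n\ge1\}$ is dense in $\cM_1$ for almost every $\theta$. To see this, put $t_n=\frac12\log(1+a_n^2)$, so that $s_{t_n}=a_n$ and $t_{n+1}-t_n\to0$. For $t_n\le t<t_{n+1}$ we have
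$$h_{a_n}r_{\psi_{t_n}}=(A_{t_n}g_{t_n-t})\,g_t,$$
and the factor in parentheses tends to $\mathrm{Id}$. So Lemma \ref{l:matrix} holds with every $s_t$ chosen among the $a_n$, and both steps go through with $\{h_{a_n}\}$ in place of $H$. For exponentially sparse times on quotients of $\SL$, see Khalil \cite{Khalil}.
\end{remark}

\section{The characterizations of lattice surfaces}

In this section we prove Theorem \ref{t:lattice}. Note first that $\overline{\GL\cdot M}$ is the union of the images of $\cM_1$ under the matrices $\mathrm{diag}(c,\pm c)$ with $c>0$. These matrices normalize $H$, so they preserve both minimal sets and periodic orbits. Hence the two versions of (iv) agree. By Theorem \ref{t:SW}, both are equivalent to the following condition.
\begin{itemize}
\item[$(*)$] On every horizontally periodic surface in $\cM$, the moduli of the horizontal cylinders have rational ratios.
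\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
If (i) holds, then by Theorem \ref{t:Veech} the set $\cM$ consists of lattice surfaces and satisfies $(*)$. This gives (iv). Next, (iv) implies (ii) because $\overline{Hr_\theta\cdot M}\subset\cM_1$, and (ii) clearly implies (iii). By Theorem \ref{t:dense}, every set of positive measure contains an angle $\theta$ with $\overline{Hr_\theta\cdot M}=\cM_1$, so (iii) implies (iv). The remaining implication, from (iv) to (i), is Lemma \ref{l:lattice} below.
\end{proof}

By Theorem \ref{t:SW}, $\cM$ contains horizontally periodic surfaces. Their numbers of horizontal cylinders are bounded in terms of the stratum. Let $n$ be the largest number that occurs, and fix a horizontally periodic $N\in\cM_1$ with horizontal cylinders $C_1,\dots,C_n$. Let $\omega$ be its period class.

\begin{lemma}\label{l:fill}
If a surface in $\cM$ has $n$ distinct horizontal cylinders, then they fill it.
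\end{lemma}

\begin{proof}
By Theorem \ref{t:SW}, the $H$-orbit closure of the surface contains a horizontally periodic surface $N'\in\cM$, which has the same area. By (C2), the given cylinders yield $n$ horizontal cylinders of $N'$ with the same areas. By the choice of $n$ there are no others, so these areas add up to the area of the whole surface.
\end{proof}

\begin{lemma}\label{l:dim}
Assume $(*)$. Then each subspace $V$ given by Theorem \ref{t:EMM}(b) at $N$ is spanned by $\Re\omega$ and $\Im\omega$.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be the core curve of $C_j$. Let $\sigma_j$ be the class of a saddle connection running across $C_j$ from bottom to top, so that $\gamma_k^*(\sigma_j)=\delta_{jk}$. The space $V$ contains the independent classes $\Re\omega$ and $\Im\omega$, so we need only show that $\dim V\le2$. We take $v\in V$ with $v(\gamma_1)=v(\sigma_1)=0$ and prove that $v=0$.

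Suppose $\zeta\in\{1,i\}$ is such that all the numbers $\zeta v(\gamma_j)$ are real. For small real $\tau$, let $N_\tau\in\cM$ be the surface with period class $\omega_\tau=\omega+\tau\zeta v$. By (C1), the cylinders $C_1,\dots,C_n$ persist on $N_\tau$ and are horizontal. By Lemma \ref{l:fill}, they fill $N_\tau$. Evaluating (C3) for $N_\tau$ on $\sigma_j$ shows that the height of $C_j$ is $\Im\omega_\tau(\sigma_j)$, so its modulus is
$$m_j(\tau)=\frac{\Im\omega_\tau(\sigma_j)}{\omega_\tau(\gamma_j)}.$$
The function $m_1$ is constant by the choice of $v$. Each ratio $m_j/m_1$ is continuous, and takes rational values by $(*)$. So every $m_j$ is constant.

First take $\zeta=1$. The numerators do not depend on $\tau$, so neither do the denominators, and $v(\gamma_j)=0$ for all $j$. We may therefore take $\zeta=i$. Now the circumferences do not depend on $\tau$, so neither do the heights. By (C3), $\Im\omega_\tau=\Im\omega+\tau v$ is constant. Hence $v=0$.
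\end{proof}

\begin{lemma}\label{l:lattice}
Condition $(*)$ implies that $M$ is a lattice surface.
\end{lemma}

\begin{proof}
By Lemma \ref{l:dim}, every surface of $\cM_1$ near $N$ has period class $A\cdot\omega$ for a real matrix $A$ near the identity. The surface therefore equals $A\cdot N$, and $\det A=1$ by comparing areas. So $\SL\cdot N$ contains a nonempty open subset of $\cM_1$. It follows that this orbit has positive $\mu$-measure, and that it meets, hence equals, the dense orbit $\SL\cdot M$. Let $\Gamma$ be the stabilizer of $M$, which is discrete. The restriction of $\mu$ to $\SL\cdot M$ gives a nonzero finite invariant measure on $\SL/\Gamma$, so $\Gamma$ is a lattice.
\end{proof}

\end{document}
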